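\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sc}{\mathbb{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}

\begin{document}
\title{The aposyndetic decomposition theorem fails\\ for Hausdorff continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Jones proved that the sets $\T(\{x\})$ decompose every decomposable homogeneous metric continuum, with a nondegenerate aposyndetic quotient. We show that this is false for Hausdorff continua, and that no other monotone decomposition can replace Jones': there is a separable decomposable homogeneous curve whose only aposyndetic monotone image is a point. We also construct arcwise connected homogeneous continua on which the relation $y\in\T(\{x\})$ is antisymmetric and Prajs' decomposition theorem fails. Finally, we answer a question of Jones on metric continua by constructing an indecomposable tree-like continuum whose square is mutually aposyndetic.
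\end{abstract}

\section{Introduction}

Let $X$ be a continuum, not necessarily metrizable, and let $A\subseteq X$. Following Jones \cite{jones48}, we write
$$\T(A)=\{x\in X:\text{every subcontinuum that is a neighborhood of $x$ meets }A\}.$$
The best known application of this set function is the aposyndetic decomposition theorem \cite{jones55}. It says that if $X$ is a decomposable homogeneous metric continuum, then $\mathcal{D}=\{\T(\{x\}):x\in X\}$ is a continuous decomposition of $X$ into continua, and $X/\mathcal{D}$ is a nondegenerate aposyndetic homogeneous continuum. This is the starting point of the classification of homogeneous continua (see \cite{rogers}, \cite{HO}). Prajs \cite{prajs} found a parallel theorem for mutual aposyndesis. Camargo and Uzc\'ategui \cite{CU}, answering questions of Bellamy, proved that $\mathcal{D}$ is also a decomposition when $X$ is a metric continuum on which $\T$ is continuous.

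The notions in Jones' theorem make sense for every Hausdorff continuum, but its proofs use a countable base or the theorem of Effros. Bellamy and Porter \cite{BP} showed that the theorem of Effros fails for Hausdorff continua, and W. J. Charatonik \cite{charatonik} found a homogeneous one without the property of Kelley. Mac\'ias obtained Hausdorff versions of the theorems of Jones and Prajs by assuming properties of this kind (see \cite{macias17}, \cite{macias19}, \cite{macias23}). To our knowledge, it has remained open whether homogeneity alone is enough.

We show that it is not. There is a separable decomposable homogeneous curve in which each $\T(\{x\})$ consists of two solenoids meeting at $x$, and which has no nondegenerate aposyndetic monotone image (see Theorems \ref{sheets} and \ref{main}). So the theorem cannot be saved by enlarging the sets $\T(\{x\})$ or by giving up continuity of the decomposition.

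In that curve the relation $y\in\T(\{x\})$ is still symmetric. A second construction removes this property too: for each $n\geq2$ there is an arcwise connected homogeneous continuum in which each $\T(\{x\})$ is a simple $n$-od, and for $n\geq3$ the relation is antisymmetric (see Theorem \ref{ods}). These continua also violate the theorem of Prajs (see Corollary \ref{mutual}). The first construction is an amalgam in the sense of Milovich \cite{milovich}, who used amalgams to produce homogeneous compacta, and it resembles the spaces of Laakso \cite{laakso}. The second combines this idea with Fedorchuk's method of resolving every point of a circle \cite{fedorchuk}.

The doubling used in the first construction also settles a metric problem. Jones asked whether $\T(W)=Y\times Y$ whenever $Y$ is indecomposable and $W$ is a subcontinuum of $Y\times Y$ with nonempty interior (see \cite[Chapter 7]{Macias}). Hagopian \cite{hagopian} proved this for chainable $Y$, while Illanes \cite{illanes} showed that a product of two different solenoids can be mutually aposyndetic. We give a negative answer with $Y$ tree-like (see Theorem \ref{square}).

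\section{Preliminaries}

All spaces are Hausdorff and all maps are continuous. We write $\overline{A}$ and $A^{\circ}$ for the closure and the interior of $A$. A \textit{continuum} is a nonempty compact connected space; metrizability is assumed only when stated. Dimension means covering dimension, and a \textit{curve} is a continuum of dimension one. A space is \textit{homogeneous} if its homeomorphisms act transitively on it. A surjective map is \textit{monotone} if its fibers are connected.

\begin{definition}
For a subset $A$ of a continuum $X$, the set $X\setminus\T(A)$ is the union of the interiors of all subcontinua of $X$ that miss $A$. We call $A$ \textit{$\T$-closed} if $\T(A)=A$.
\end{definition}

Thus $\T(A)$ is a closed set containing $A$, and $\T$ preserves inclusions. The continuum $X$ is \textit{aposyndetic} if all its singletons are $\T$-closed. It is \textit{mutually aposyndetic} if any two distinct points lie in the interiors of disjoint subcontinua. It is \textit{point $\T$-symmetric} if $y\in\T(\{x\})$ always implies $x\in\T(\{y\})$.

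A continuum is \textit{decomposable} if it is the union of two proper subcontinua, and \textit{indecomposable} otherwise. It is indecomposable exactly when all its proper subcontinua have empty interior, and then it has no cut points. The dyadic solenoid and the pseudo-arc are indecomposable homogeneous metric curves.

We use the following standard facts. In a compact space, each component is the intersection of the clopen sets containing it. If $U$ is a nonempty open subset of a continuum $X$, then each component of $X\setminus U$ meets $\overline{U}$. For compact spaces, the inequality $\dim\leq m$ is preserved by inverse limits, by countable unions of closed sets, and by products with zero-dimensional compact spaces \cite{engelking}.

\section{Main results}

We first prove Theorem \ref{main}. Next we construct the arcwise connected examples of Theorem \ref{ods}, and we finish with the question of Jones on squares.

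Let $(B,d)$ be a metric continuum, and let $\F$ be a nonempty family of nonempty closed proper subsets of $B$. Put $\Sigma=\{-1,1\}^{\F}$ and define
$$q\colon B\times\Sigma\to B\times\R^{\F},\qquad q(b,\sigma)=\bigl(b,(\sigma_F\,d(b,F))_{F\in\F}\bigr).$$
Let $X(B,\F)$ be the image of $q$. It is compact, and $q$ is a quotient map onto it. We have $q(b,\sigma)=q(b',\sigma')$ if and only if $b=b'$ and $\sigma_F=\sigma'_F$ for every $F$ that misses $b$. The \textit{sheets} $S_\sigma=q(B\times\{\sigma\})$ are copies of $B$. For $F\in\F$ and $\epsilon=\pm1$, let
$$H(F,\epsilon)=\bigcup\{S_\sigma:\sigma_F=\epsilon\}=\{x\in X(B,\F):\epsilon x_F\geq0\}.$$

\begin{proposition}\label{doubling}
Let $X=X(B,\F)$.
\begin{enumerate}
\item[(1)] Each $H(F,\epsilon)$ is a continuum, and $X$ is a decomposable continuum with $\dim X=\dim B$.
\item[(2)] If a nonempty closed subset of $X$ contains every sheet that it meets, then it is $X$.
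\item[(3)] If $B$ is homogeneous and $\F$ is invariant under its homeomorphisms, then $X$ is homogeneous.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\sigma$ and $\sigma'$ differ only at $F$, then $S_\sigma$ and $S_{\sigma'}$ meet over $F$. Hence $S_\sigma$ is joined by a finite chain of intersecting sheets to each sheet obtained by changing finitely many signs. These sheets have a dense union, which proves (2) and shows that $X$ is connected. Keeping the sign at $F$ fixed, we see in the same way that $H(F,\epsilon)$ is connected. The sets $H(F,1)$ and $H(F,-1)$ cover $X$, and they are proper because $F\neq B$.

The space $X$ is the inverse limit of its projections to $B\times\R^{\F'}$, for finite $\F'\subseteq\F$, and each of these is a finite union of copies of $B$. Since $X$ contains a copy of $B$, we get $\dim X=\dim B$.

For (3), given a homeomorphism $h$ of $B$ and $\tau\in\Sigma$, send $(b,\sigma)$ to $(h(b),\sigma')$, where $\sigma'_{h(F)}=\tau_F\sigma_F$. These homeomorphisms act transitively on $B\times\Sigma$ and permute the fibers of $q$.
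\end{proof}

When $\F$ consists of all singletons of a nondegenerate continuum $B$, we write $X(B)$ and index the coordinates by the points of $B$. Each $x\in X(B)$ then lies on exactly two sheets, and they meet only at $x$.

\begin{theorem}\label{sheets}
Let $B$ be a nondegenerate indecomposable metric continuum. For each $x\in X(B)$, the set $\T(\{x\})$ is the union of the two sheets through $x$.
\end{theorem}

\begin{proof}
Let $x=q(b,\sigma)$ and $y=q(b',\sigma')$. These points lie on a common sheet if and only if $\sigma$ and $\sigma'$ agree outside $\{b,b'\}$. Suppose they do not, and choose $a\notin\{b,b'\}$ with $\sigma_a\neq\sigma'_a$. The coordinates $x_a$ and $y_a$ are nonzero and have opposite signs. So the continuum $H(\{a\},\sigma'_a)$ is a neighborhood of $y$ that misses $x$, and $y\notin\T(\{x\})$.

Now suppose that $x$ and $y$ lie on a common sheet, so that we may take $\sigma'=\sigma$. Assume that $K$ is a subcontinuum with $y\in K^{\circ}$ and $x\notin K$. By the continuity of $q$, there are open sets $U\ni b$ and $V\ni b'$ and a finite set $E\subseteq B$ such that
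$$q(U\times\Sigma_0)\cap K=\emptyset\quad\text{and}\quad q(V\times\Sigma_0)\subseteq K,\qquad\text{where }\Sigma_0=\{\tau:\tau|_E=\sigma|_E\}.$$
In particular, $V\subseteq B\setminus U$. The components of $B\setminus U$ are nowhere dense in $B$, since $B$ is indecomposable. Hence some $v\in V$ lies in a component that misses the finite set $E\cup\{b'\}$. Choose a clopen subset $P$ of $B\setminus U$ that contains $v$ and misses $E\cup\{b'\}$.

The set $P'=(P\cup U)\setminus E$ is open in $B$. The set $q(P'\times\Sigma_0)$ consists of the points $w$ over $P'$ such that $\sigma_aw_a>0$ for all $a\in E$, so it is open in $X(B)$. It has the same intersection with $K$ as the compact set $q(P\times\Sigma_0)$. This intersection is therefore clopen in $K$. It contains $q(v,\sigma)$ but not $y$, which contradicts the connectedness of $K$.
\end{proof}

\begin{theorem}\label{main}
There is a separable decomposable homogeneous curve $X$ with the following properties.
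\begin{enumerate}
\item[(1)] The sets $\T(\{x\})$ are nondegenerate, and $\T(\{x\})\neq\T(\{y\})$ whenever $x\neq y$. In particular, they do not form a decomposition.
\item[(2)] The only nonempty $\T$-closed subset of $X$ is $X$.
\item[(3)] Every aposyndetic monotone image of $X$ is a point.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B$ be the dyadic solenoid and $X=X(B)$. By Proposition \ref{doubling}, $X$ is a decomposable homogeneous curve. It is separable, because a product of continuum many separable spaces is separable.

By Theorem \ref{sheets}, $\T(\{x\})$ consists of two copies of $B$ meeting at $x$. Thus $x$ is its only cut point, which gives (1). A $\T$-closed set is closed and, by the same theorem, contains every sheet that it meets. So (2) follows from Proposition \ref{doubling}(2).

Let $f\colon X\to Y$ be monotone, with $Y$ aposyndetic, and let $p\in Y$. If $f(x)\neq p$, there is a continuum $L\subseteq Y\setminus\{p\}$ with $f(x)\in L^{\circ}$. Then $f^{-1}(L)$ is a continuum that is a neighborhood of $x$ and misses $f^{-1}(p)$. Hence $f^{-1}(p)$ is $\T$-closed, and by (2) it is all of $X$.
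\end{proof}

Rogers \cite{rogers} asked whether every aposyndetic homogeneous metric curve contains an arc. We do not settle that question, but another choice of $\F$ shows that a positive answer would have to use metrizability.

\begin{corollary}\label{arcless}
There is an aposyndetic homogeneous curve that contains no arc.
\end{corollary}

\begin{proof}
Let $B$ be the pseudo-arc and let $\F$ consist of all its nonempty closed proper subsets. Then $X=X(B,\F)$ is a homogeneous curve. The projection $X\to B$ has totally disconnected fibers and every path in $B$ is constant, so $X$ contains no arc.

Let $x=q(b,\sigma)$ and $y=q(b',\sigma')$ be distinct. If $b=b'$, choose $F$ missing $b$ with $\sigma_F\neq\sigma'_F$. If $b\neq b'$, let $F$ be a closed neighborhood of $b'$ that misses $b$. In both cases the continuum $H(F,-\sigma_F)$ is a neighborhood of $y$ that misses $x$.
\end{proof}

The curve of Theorem \ref{main} is point $\T$-symmetric. The next result shows that property (2) forces this.

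\begin{proposition}\label{asymmetric}
A homogeneous continuum $X$ that is not point $\T$-symmetric has a nonempty proper $\T$-closed subset.
\end{proposition}

\begin{proof}
We show that each proper subcontinuum $W$ lies in the interior of another one. Choose $z\notin W$. By the hypothesis and homogeneity, there are $y\in\T(\{z\})$ and a continuum $V$ with $z\in V^{\circ}$ and $y\notin V$. Take an open set $U\ni z$ with $\overline{U}\subseteq V\setminus W$, and let $L$ be the component of $X\setminus U$ containing $W$. Since $y\notin L^{\circ}$, there is a point $y'\notin V\cup L$. Let $Q$ be a clopen subset of $X\setminus U$ that contains $L$ and misses $y'$. Every component of $Q$ meets $\overline{U}$, so $Q\cup V$ is a continuum. It misses $y'$ and contains the open neighborhood $Q\setminus\overline{U}$ of $W$.

We obtain proper subcontinua $W_k$ with $W_k\subseteq W_{k+1}^{\circ}$ for all $k$. The complement of their union is $\T$-closed, and it is nonempty by compactness.
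\end{proof}

We now show that such continua exist. Fix $n\geq2$. Let $M$ be the quotient of the group $(\R/\Z)^n$ by its diagonal; it is a torus of dimension $n-1$. For $r\in[0,1]$ and $1\leq i\leq n$, let $rd_i\in M$ be the class of the vector with $r/10$ in position $i$ and zeros elsewhere. Put $rd_0=0$ and
$$E=\{0,1,\dots,n\},\qquad D=\{rd_i:r\in[0,1],\ i\in E\}.$$
Then $D$ is a simple $n$-od with center $0$ (an arc if $n=2$), and it generates $M$. Let $\Gamma$ be the group of homeomorphisms of $M$ generated by the translations and the permutations of coordinates.

\begin{lemma}\label{cover}
There are a zero-dimensional compact space $C$, a transitive action of $\Gamma$ on $C$ by homeomorphisms, and an equivariant surjective map $\pi\colon C\to M$.
\end{lemma}

\begin{proof}
Let $\mathbb{A}=(\R/\Z)\times\{-1,1\}$ be the double arrow circle. A basic neighborhood of $(u,\epsilon)$ consists of this point and all $(u+\epsilon r,\pm1)$ with $0<r<\delta$. This space is compact and zero-dimensional. The rotations and the reflection $(u,\epsilon)\mapsto(-u,-\epsilon)$ are homeomorphisms of it.

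Let $C'\subseteq M\times\prod_{i\neq j}\mathbb{A}$ be the set of all points
$$\bigl(z,(z_j-z_i,\epsilon_{ij})_{i\neq j}\bigr)\quad\text{with }\epsilon_{ji}=-\epsilon_{ij}.$$
It is closed. Since $z$ is determined by the differences $z_j-z_i$, it embeds in $\prod_{i\neq j}\mathbb{A}$ and is zero-dimensional.

For distinct $i,j,k$, the condition $\epsilon_{ij}=\epsilon_{jk}=\epsilon_{ki}=1$ defines an open subset of $C'$. Indeed, near a point satisfying it, the three differences can only increase, by less than $1/3$ each. Their sum is always zero, so they do not change, and then neither do the three signs.

Remove all these open sets from $C'$, and call the remaining compact set $C$. It consists of the pairs $(z,\prec)$, where $\prec$ is a linear order of $\{1,\dots,n\}$ and $i\prec j$ means $\epsilon_{ij}=1$. Let translations act on $z$ alone and permutations act on both $z$ and $\prec$. This action is transitive, and it is by homeomorphisms, since it rotates or permutes the factors $\mathbb{A}$. Put $\pi(z,\prec)=z$.
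\end{proof}

Let $\Sc=\R/2\Z$, with points represented in $[-1,1]$. Put $\beta(0)=0$ and $\beta(s)=|\sin(\pi/s)|$ for $s\neq0$. The intervals $\pm[\frac1{k+1},\frac1k]$, for $k\geq1$, will be called \textit{blocks}. On each block, $\beta$ rises from $0$ to $1$ and then falls to $0$. We write $[r,p]$ for a point of the cone over a compact space, the vertex being at $r=0$. For $s\in\Sc$, $c\in C$ and $e\in E$, define
$$\langle s,c,e\rangle=\Bigl(s,\ \bigl[|s|(1-|s|),\,c\bigr],\ \bigl[|s|\beta(s),\,e\bigr],\ \bigl[1-|s|,\,\pi(c)+\beta(s)d_e\bigr]\Bigr),$$
a point of the product of $\Sc$ with the cones over $C$, $E$ and $M$. Let $Z$ be the set of these points, and call $\lambda\langle s,c,e\rangle=s$ the \textit{level}. We record what we need about $Z$.

\begin{enumerate}
\item[(a)] Level $1$ is a single point $\omega$. The formula $\varphi\langle s,c,e\rangle=\pi(c)+\beta(s)d_e$ defines a map $\varphi\colon Z\setminus\{\omega\}\to M$, which identifies level $0$ with $M$. The sets $\{|\lambda|<\delta,\ \varphi\in N\}$, where $N$ is a neighborhood of $z$ in $M$, form a neighborhood base at $z\in M$.

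\item[(b)] The space $Z$ is compact. Indeed, the part where $|\lambda|\geq\delta$ is a continuous image of a compact space. As $s\to0$, the two middle coordinates tend to the vertices, so every limit point of level $0$ belongs to $Z$.

\item[(c)] If an interval $I$ lies in the interior of a block, then $\lambda^{-1}(I)$ is the product $I\times C\times E$. At a level $\pm1/k$ with $k\geq2$, the coordinate $e$ is forgotten, and basic neighborhoods restrict only $s$ and $c$.

\item[(d)] A \textit{section} is a map $\theta\colon\Sc\to Z$ with $\lambda\circ\theta=\mathrm{id}$. For each $c$, the formula $\tau_c(s)=\langle s,c,0\rangle$ defines a section. Replacing $0$ by $e$ on one block gives another section. Thus every point of $Z$ lies on a section of one of these two kinds. All sections pass through $\omega$.

\item[(e)] The homeomorphisms of $Z$ that preserve $\lambda$ are transitive on each level. Indeed, $\Gamma$ acts on $C$, on $M$, and through its permutations on $E$, fixing $0$. The resulting action on the cones preserves $Z$. Also, we may apply any permutation of $E$ over one block and the identity elsewhere, since $e$ is forgotten at the ends of the block.
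\end{enumerate}

We now take one copy of $Z$ for each point of $\Sc$, and define the compact space
$$X_n=\{(t,(x_a)_{a\in\Sc})\in\Sc\times Z^{\Sc}:\lambda(x_a)=t-a\text{ for all }a\in\Sc\}.$$
We call $t$ the level of such a point $x$. Note that $x_t\in M$. For a finite set $F\subseteq\Sc$, let $p_F\colon X_n\to X_F$ be the projection onto the coordinates $t$ and $x_a$, $a\in F$. Sections of $X_F$ are defined as for $Z$. We identify $X_{\emptyset}$ with $\Sc$ and $X_{\{a\}}$ with $Z$.

\begin{lemma}\label{paths}
If $A\subseteq X_F$ is path connected and contains the image of a section $\theta$, then $p_F^{-1}(A)$ is path connected.
\end{lemma}

\begin{proof}
A path in $A$ can be lifted from any point above its origin, by moving each remaining coordinate along a section. So it suffices to join two points $x$ and $y$ that lie over $\theta(0)$. For $a\notin F$, choose sections $\theta_a$ and $\theta'_a$ of $Z$ through $x_a$ and $y_a$. Let $t$ run from $0$ to $2$, and let the coordinates in $F$ follow $\theta$. Let the coordinate $a\notin F$ be $\theta_a(t-a)$ until it first reaches $\omega$, and $\theta'_a(t-a)$ afterwards. Each coordinate is continuous, so this is a path from $x$ to $y$ in $p_F^{-1}(A)$.
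\end{proof}

\begin{theorem}\label{ods}
The space $X_n$ is an arcwise connected homogeneous continuum of dimension $n-1$. If $x\in X_n$ has level $t$, then
\begin{equation}\label{formula}
\T(\{x\})=\{y\in X_n: y_a=x_a\text{ for all }a\neq t,\text{ and }y_t\in x_t+D\}.
\end{equation}
Thus $\T(\{x\})$ is a simple $n$-od with center $x$. If $n\geq3$, then $y\in\T(\{x\})$ and $x\in\T(\{y\})$ together imply $x=y$.
\end{theorem}

\begin{proof}
By Lemma \ref{paths} with $F=\emptyset$, the space $X_n$ is path connected, hence arcwise connected. The homeomorphisms $(t,(x_a)_a)\mapsto(t+r,(x_{a-r})_a)$ are transitive on the set of levels. Applying (e) in each coordinate, we can move any point to any other of the same level. So $X_n$ is homogeneous.

Let $F$ be finite. For only countably many $t$ is some $t-a$, with $a\in F$, equal to $0$ or to an end of a block. Each such level of $X_F$ is zero-dimensional, or is the product of $M$ with a zero-dimensional compact space. The rest of $X_F$ is a countable union of sets of the form $I\times(C\times E)^F$, with $I$ a closed interval. Hence $\dim X_F\leq n-1$. As $X_n$ is the inverse limit of the spaces $X_F$ and contains a copy of $M$, its dimension is $n-1$.

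By rotating, it suffices to prove (\ref{formula}) for $t=0$. Write $z=x_0\in M$.

\begin{claim}\label{claim1}
If $y\in\T(\{x\})$, then $y_a=x_a$ for all $a\neq0$, and $y_0\in z+D$.
\end{claim}

Let $a\notin\{0,1\}$ and suppose that $y_a\neq x_a$. By (c), the point $x_a$ has a basic open neighborhood $O$ with $y_a\notin\overline{O}$. It is defined by $s\in I$, $c\in Q$ and, if the level of $x_a$ is interior to a block, $e=e_0$. Here $I$ is a short open interval missing $0$ and $1$, contained in that block in the latter case, and $Q$ is a proper clopen subset of $C$.

A point whose level is not in $I$ can follow a section to $\omega$ over the arc $\Sc\setminus I$. A point of $\lambda^{-1}(I)\setminus O$ lies on a section that misses $O$, by (d). So $Z\setminus O$ is path connected and contains a section. By Lemma \ref{paths}, $p_{\{a\}}^{-1}(Z\setminus O)$ is a continuum. It is a neighborhood of $y$ and misses $x$, a contradiction. Thus $y_a=x_a$ for $a\notin\{0,1\}$. In particular $y$ has level $0$, so $y_1=\omega=x_1$ and $y_0\in M$.

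Suppose that $y_0\notin z+D$. Choose open sets $N\ni z$ and $N'\ni y_0$ in $M$ with $N\cap(N'-D)=\emptyset$. Let
$$O=\{|\lambda|<1/2,\ \varphi\in N\},\qquad O'=\{|\lambda|<1/2,\ \varphi\in N'\},$$
and let $A$ be the path component of $\omega$ in $Z\setminus O$. Take $\langle s,c,e\rangle\in O'$. If $s\neq0$, move $s$ to an end of its block in such a way that $\beta(s)$ decreases. During this motion $\varphi$ stays in $N'-D$, so we avoid $O$. We arrive on the section $\tau_c$, where we already are if $s=0$. This section misses $O$, because $\pi(c)\in N'-D$. Hence $A$ contains $O'$ and a section. By Lemma \ref{paths}, the closure of $p_{\{0\}}^{-1}(A)$ is a continuum. It is a neighborhood of $y$ and misses $x$, again a contradiction. This proves Claim \ref{claim1}.

\begin{claim}\label{claim2}
If $y_a=x_a$ for all $a\neq0$ and $y_0=z+rd_i$, with $r\in[0,1]$, then $y\in\T(\{x\})$.
\end{claim}

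Assume that $K$ is a continuum with $y\in K^{\circ}$ and $x\notin K$. There are a finite set $F\subseteq\Sc\setminus\{0\}$, open sets $N_a\ni x_a$ in $Z$ for $a\in F$, open sets $N\ni z$ and $N'\ni y_0$ in $M$, and $\delta\in(0,1)$, such that
\begin{align*}
U&=\{w\in X_n:|\lambda(w_0)|<\delta,\ \varphi(w_0)\in N,\ w_a\in N_a\text{ for }a\in F\}\subseteq X_n\setminus K,\\
V&=\{w\in X_n:|\lambda(w_0)|<\delta,\ \varphi(w_0)\in N',\ w_a\in N_a\text{ for }a\in F\}\subseteq K.
\end{align*}
Choose a clopen neighborhood $Q$ of a point of $\pi^{-1}(z)$ such that $\pi(Q)\subseteq N$ and $\pi(Q)+rd_i\subseteq N'$. For each $a\in F$, fix a section $\theta_a$ through $x_a$.

The ends of the blocks accumulate only at $0$. So there is a block $J\subseteq(0,\delta)$, close enough to $0$, such that for each $a\in F$ the interval $J-a$ lies in the interior of a block and $\theta_a(J-a)\subseteq N_a$. Over $J-a$ the space $Z$ is the product $(J-a)\times C\times E$, and $\theta_a$ is constant in the totally disconnected factor $C\times E$. Since $J$ is compact, there is a nonempty clopen set $Q_a\subseteq C\times E$ with $(J-a)\times Q_a\subseteq N_a$.

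Let $P$ be the set of points $w\in X_n$ whose level $s$ lies in $J$ and which satisfy
$$w_0=\langle s,c,i\rangle\text{ for some }c\in Q,\qquad w_a\in(J-a)\times Q_a\text{ for all }a\in F.$$
The set $P$ is compact. Its points over the interior of $J$ form an open subset of $X_n$. Its points over the ends of $J$ belong to $U$, because $\beta$ vanishes there. Hence $P\cap K$ is clopen in $K$. At a level $s\in J$ with $\beta(s)=r$, the points of $P$ belong to $V$, so $P\cap K\neq\emptyset$. But $y\in K\setminus P$. This contradiction proves Claim \ref{claim2}, and with it (\ref{formula}).

\medskip

Finally, let $n\geq3$ and suppose that two elements of $D$ have sum zero. Their sum is represented by a vector with entries in $[0,1/5]$, at least one of them zero. All entries are equal modulo $1$, so all are zero. Thus $D\cap(-D)=\{0\}$, and the last assertion follows from (\ref{formula}).
\end{proof}

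For a point $x$ of a continuum, let $\mathcal{Q}(x)$ be the set of points $y$ such that $x$ and $y$ do not lie in the interiors of disjoint subcontinua. Prajs \cite{prajs} proved that these sets form a decomposition of every homogeneous metric continuum.

\begin{corollary}\label{mutual}
For each $n\geq2$, the sets $\mathcal{Q}(x)$ do not form a decomposition of $X_n$.
\end{corollary}

\begin{proof}
Suppose that they do. Since $x\in\T(\{x\})\subseteq\mathcal{Q}(x)$ and $D$ generates $M$, any two points of level $0$ that differ only in the coordinate $a=0$ lie in the same member. We separate two such points.

The difference of the first two coordinates maps $D-D$ into $[-1/5,1/5]\subseteq\R/\Z$. So there are points $z_1,z_2\in M$ with closed path connected neighborhoods $N_1,N_2$ such that the sets $R_i=N_i+D-D$ are disjoint. Regard $R_i$ as a subset of level $0$ of $Z$, and put
$$A_i=R_i\cup\{\langle s,c,e\rangle:0<|s|\leq1/2,\ \pi(c)\in N_i-D,\ e\in E\}.$$
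This is a closed neighborhood of $z_i$ in $Z$, and $A_1\cap A_2=\emptyset$ because $\varphi(A_i)\subseteq R_i$. It is path connected, since each point can move to an end of its block and then along $\tau_c$ to $R_i$.

Choose $c_i\in\pi^{-1}(z_i)$, let $F=\{0,-1/2\}$, and define a section and a closed subset of $X_F$ by
$$\theta_i(t)=\bigl(t,\tau_{c_i}(t),\tau_{c_i}(t+1/2)\bigr),\qquad L_i=\theta_i(\Sc)\cup\{(t,u,v)\in X_F:u\in A_i\}.$$
From a point $(t,u,v)$ with $u\in A_i$, move $u$ within $A_i$ to $\tau_{c_i}(1/2)$ while $v$ follows a section. Then $v$ ends at $\omega$, so we arrive at $\theta_i(1/2)$. Thus $L_i$ is path connected.

Over $|t|\leq1/2$ the sets $L_1$ and $L_2$ are disjoint because $A_1$ and $A_2$ are. Elsewhere they are disjoint because $\tau_{c_1}$ and $\tau_{c_2}$ agree only at level $1$, so that $\theta_1(t)\neq\theta_2(t)$ for all $t$. By Lemma \ref{paths}, the sets $p_F^{-1}(L_i)$ are disjoint continua. The $i$-th one is a neighborhood of every point $x$ with $x_0=z_i$, a contradiction.
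\end{proof}

Our last result is metric. Here we double at one point at a time, always in the space obtained at the previous step.

\begin{theorem}\label{square}
There is an indecomposable tree-like metric continuum $Y$ such that $Y\times Y$ is mutually aposyndetic. In particular, $Y\times Y$ has a subcontinuum $W$ with $W^{\circ}\neq\emptyset$ and $\T(W)\neq Y\times Y$.
\end{theorem}

\begin{proof}
Let $Y_0$ be a simple triod. Given the tree $Y_k$ and a point $a_k\in Y_k$, let $Y_{k+1}$ consist of two copies of $Y_k$ glued at $a_k$, and let $f_k\colon Y_{k+1}\to Y_k$ be the identity on each copy. Using countable bases, choose the points $a_k$ so that, for every $j$ and every nonempty open $U\subseteq Y_j$, some $a_k$ with $k\geq j$ lies over $U$. Let $Y$ be the inverse limit.

Suppose that $K$ is a proper subcontinuum of $Y$ with nonempty interior. For some $j$ there are nonempty open sets $U,V\subseteq Y_j$ such that $K$ contains all points over $V$ and none over $U$. Take $k\geq j$ with $a_k$ over $U$. The projection of $K$ to $Y_{k+1}$ meets both copies of $Y_k$ but misses their common point. This is impossible, so $Y$ is indecomposable.

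Call a subcontinuum of a product \textit{full} if it projects onto both factors. If $L\subseteq Y_k\times Y_k$ is full, its preimage under $f_k\times\mathrm{id}$ consists of two copies of $L$. They intersect, because $L$ meets $\{a_k\}\times Y_k$, so this preimage is a full continuum. The same argument applies in the second coordinate. By induction and passage to the limit, the preimage of $L$ in $Y\times Y$ is a continuum.

Two distinct points of $Y\times Y$ have distinct projections $(a,b)$ and $(c,d)$ to $S\times S$, where $S=Y_k$ for some $k$. By symmetry we may assume $a\neq c$. It suffices to place these points in disjoint full continua. Indeed, $S\times S$ is locally connected, so those continua have disjoint neighborhoods that are full continua, and we can take their preimages.

Let $v$ be a branch point of $S$ and let $e\neq d$ be an endpoint. Choose a piecewise linear surjection $g\colon S\to S$ with $g(a)=b$, $g(c)=e$ and $g^{-1}(v)$ finite. Its graph $G$ is a full continuum containing $(a,b)$. Let $O$ be the component of $(S\times S)\setminus G$ that contains $(c,d)$. It contains $\{c\}\times(S\setminus\{e\})$, and in particular $(c,v)$.

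We claim that $O$ projects onto the first factor and contains $(x,v)$ whenever $g(x)\neq v$. Move the first coordinate along the arc from $c$ to a given point, keeping the second at $v$. This avoids $G$ except at the finitely many points $x_0$ with $g(x_0)=v$. At such a point, take a short subarc $J$ that is a neighborhood of $x_0$ in our arc and contains no other point of $g^{-1}(v)$. The set $g(J)$ meets at most two components of $S\setminus\{v\}$. Let $\Lambda$ be a third one. Then
$$(J\times \Lambda)\cup\bigl((J\setminus\{x_0\})\times\{v\}\bigr)$$
is connected and misses $G$. It allows us to reach the fiber over $x_0$ and to pass it, which proves the claim.

Now choose $x$ such that $g(x)$ is an endpoint $e'\neq e$. The connected set $\{x\}\times(S\setminus\{e'\})$ misses $G$ and contains $(x,v)$, so $(x,e)\in O$. Hence $O$ projects onto the second factor as well. Since $O$ is arcwise connected, it contains a continuum through $(c,d)$ whose two projections contain all endpoints of $S$. This continuum is full and misses $G$.
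\end{proof}

The homogeneous continua constructed above are not first countable, and our methods leave the following open.

\begin{question}
Do the sets $\T(\{x\})$ form a decomposition of every first countable homogeneous continuum?
\end{question}

\end{document}
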